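\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zbar}{\overline{\mathbf{Z}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}
\title{Frobenius lifts up to smooth finite covers}
\author{Claude}
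\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth projective scheme in mixed characteristic has, after a ramified extension of the base, a smooth finite cover whose reduction factors through Frobenius. Consequently, such a scheme carries a perfectoid tower with good reduction at every level, and it satisfies Kodaira vanishing up to \emph{smooth} finite covers, even over rings of algebraic integers. The covers are given by explicit equations, and the proof of the vanishing theorem uses no $p$-adic Hodge theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime and $V$ is a rank $1$ valuation ring of mixed characteristic $(0,p)$ with algebraically closed fraction field, such as $\Zbar_p$. We call a finite surjective map $\pi:Y \to X$ of flat $V$-schemes a \emph{Frobenius cover} if there are a power $q>1$ of $p$ and a map of schemes $\rho:Y_{p^{1/q}=0} \to X_{p=0}$, equal to $\pi$ on points, such that
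\[ \pi^* a = (\rho^* a)^q \quad \text{in } \cO_Y/p \]
for every local section $a$ of $\cO_X/p$. Thus all functions on $X$ become $q$-th powers modulo $p$ on $Y$, and the special fibre of $\pi$ factors through Frobenius.

\subsection{Lifting Frobenius}

The Frobenius of a smooth projective variety almost never lifts to characteristic $0$. The exceptions are expected to be built out of toric varieties and ordinary abelian varieties; see \cite{AWZ}. Our main geometric result is that the obstruction disappears if the source may be replaced by a finite cover, even when that cover is required to have good reduction.

\begin{theorem}[see Theorem~\ref{Smooth}]
\label{IntroSmooth}
Every smooth projective $V$-scheme $X$ admits a flat Frobenius cover $Y \to X$ with $Y$ smooth over $V$.
\end{theorem}

The scheme $Y$ is the normalization of the preimage of $X \subset \mathbf{P}^N_V$ under a suitable lift of Frobenius on $\mathbf{P}^N_V$. As $Y$ is again smooth and projective, the construction can be repeated.

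\begin{corollary}[see \S\ref{ss:Towers}]
\label{IntroTower}
Every smooth projective $V$-scheme $X$ is the bottom of a tower $\cdots \to X_2 \to X_1 \to X$ of finite flat covers, with each $X_j$ smooth over $V$, whose limit is perfectoid after $p$-completion.
\end{corollary}

\begin{remark}[Earlier work on Frobenius covers]
If $Y$ may be singular, Frobenius covers can be extracted from the absolute integral closure of $X$, as in \cite[\S 4.3]{Bhatt}. By \cite{deJong}, one can then make $Y$ semistable, but the resulting map is only an alteration and $Y$ may have bad reduction. Perfectoid towers with good reduction were known in special cases, notably for toric varieties \cite{Scholze} and abelian varieties (see \cite{BG}). Their properties are studied in \cite{Heuer,Wear}. For a stricter notion of perfectoid tower, with purely inseparable reductions, there are obstructions coming from the liftability of Frobenius itself \cite{Yamaguchi}. The reductions of our covers have a large separable part.
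\end{remark}

\subsection{Kodaira vanishing up to smooth covers}

Kodaira vanishing fails in mixed characteristic. Bhatt \cite[Theorem 1.3]{Bhatt} proved that the offending classes die on a finite cover, and this substitute underlies the minimal model program for arithmetic threefolds \cite{BMPSTWW}. His proof goes through prismatic cohomology and the $p$-adic Riemann--Hilbert functor, and it gives no control on the cover. We show that the cover can be taken to have good reduction whenever $X$ does.

\begin{theorem}[see \S\ref{ss:Proof}]
\label{IntroKodaira}
Let $X/V$ be a smooth projective scheme of relative dimension $d$, let $L$ be an ample line bundle on $X$, and let $n \geq 1$. There is a finite flat surjection $\pi:Y \to X$, with $Y$ smooth over $V$, for which the following pullback maps vanish:
\begin{enumerate}
\item $H^{>0}(X_{p^n=0},L^a) \to H^{>0}(Y_{p^n=0},\pi^*L^a)$ for every $a>0$;
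\item $H^{<d}(X_{p^n=0},L^a) \to H^{<d}(Y_{p^n=0},\pi^*L^a)$ for every $a<0$;
\item $H^*(X,L^a)_{\mathrm{tors}} \to H^*(Y,\pi^*L^a)$ for every $a<0$.
\end{enumerate}
If $X/V$ is only projective and syntomic, the same maps vanish for some finite surjection $\pi$ with $Y/V$ syntomic.
\end{theorem}

Good reduction can even be preserved at all primes at once. Write $\Zbar$ for the ring of all algebraic integers.

\begin{theorem}[see \S\ref{sec:Global}]
\label{IntroGlobal}
Let $X/\Zbar$ be a smooth projective scheme of relative dimension $d$, let $L$ be ample, and let $\nu \geq 1$ be an integer. There is a finite flat surjection $\pi:Y \to X$, with $Y$ smooth over $\Zbar$, such that parts (1) and (2) of Theorem~\ref{IntroKodaira} hold with $\nu$ in place of $p^n$, and such that $H^{<d}(X,L^a) \to H^{<d}(Y,\pi^*L^a)$ vanishes for every $a<0$.
\end{theorem}

\begin{remark}[Earlier work on vanishing]
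With no condition on $Y$, and for a fixed $a$ in (3), Theorem~\ref{IntroKodaira} is due to Bhatt for schemes defined over a discrete valuation ring. In \cite[Question 1.5]{Bhatt}, he asks for explicit covers in some cases, singling out positive twists in relative dimension $1$. In \cite[\S 6.3]{Bhatt}, he also asks for a proof for non-negative twists that avoids $p$-adic Hodge theory. Our argument supplies both for all nonzero twists on syntomic schemes of any dimension.
\end{remark}

\subsection{Sharpness and scope}

\begin{remark}[The trivial twist]
Bhatt's theorem also allows $a=0$ in (1). That case is false for smooth covers, already for curves (Example~\ref{ExTrivial}). So nonzero twists are exactly the ones for which good reduction can always be preserved.
\end{remark}

\begin{remark}[What is not proved here]
Theorem~\ref{IntroKodaira} has a stronger conclusion than \cite[Theorem 1.3]{Bhatt}, but also stronger hypotheses. We obtain nothing new for arbitrary singularities, for line bundles that are only semiample and big, or for the Cohen--Macaulayness of absolute integral closures.
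\end{remark}

\subsection{The main ideas}

Let $X \subset \mathbf{P}^N_V$ be cut out by forms $f_j$, and let $f_j^\flat$ be obtained by taking $q$-th roots of their coefficients. Then $f_j(x^q) \equiv f_j^\flat(x)^q$ modulo $p$. Hence the sections $z_j=f_j^\flat/p^{1/q}$ are integral on the preimage of $X$ under $x \mapsto x^q$. Adjoining them gives a Frobenius cover, with equations of the shape $z_j^q+\delta_j=0$. Its special fibre is usually singular. We perturb $x \mapsto x^q$ by multiples of $pz_j$, which are still forms on $\mathbf{P}^N_V$. This adds terms linear in $z$ to the equations, and these suffice for a Bertini argument.

For a hypersurface, the equations we obtain are those of a degeneration due to Mori \cite{Mori}, used in mixed characteristic by Koll\'ar \cite{Kollar}. Dividing by a root of $p$ in this way is also familiar from prismatic envelopes \cite{BS} and from the ind-syntomic form of Andr\'e's lemma in \cite[\S 2.3]{CS}.

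A Frobenius cover with $q \gg 0$ kills the relevant cohomology modulo $p^{1/q}$, by Serre vanishing. This is too little to iterate, since $q$ must grow from one step to the next. We show that the cover in fact kills it modulo $p^\epsilon$, where $\epsilon$ depends only on the size of the normal bundle of the special fibre, measured against $L$. The key observation is that this size does not increase from $X$ to $Y$. So every step gains the same $\epsilon$, and finitely many steps suffice.

\subsection{Conventions}

We write $K$ and $k$ for the fraction and residue fields of $V$, and $X_{t=0}$ for $X \otimes_V V/t$. Schemes are taken to have pure relative dimension; this loses nothing, as connected components can be treated separately. We sometimes omit pullbacks of $L$ from the notation.

\emph{Syntomic schemes:} A map is syntomic if it is flat and finitely presented with lci fibres. We use the following facts freely (see \cite[11.3.8, \S 19]{EGA}). Let $Z$ be a closed subscheme of a smooth $V$-scheme of relative dimension $N$. Then $Z$ is syntomic of relative dimension $N-c$ if and only if it is locally cut out by $c$ equations and its fibres have dimension at most $N-c$. In that case, these equations form a regular sequence at each point of $Z$, and they continue to do so after any base change.

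\section{An explicit Frobenius cover}
\label{sec:Cover}

This section proves Theorem~\ref{IntroSmooth}. We write down a family of Frobenius covers in \S\ref{ss:Construction}, check that its general member is smooth in \S\ref{ss:Bertini}, and pass to towers in \S\ref{ss:Towers}.

\subsection{The construction}
\label{ss:Construction}

\begin{notation}
\label{Setup}
We fix the following data.
\begin{enumerate}
\item (The scheme) Let $P=\mathbf{P}^N_V$, with coordinates $x_0,\dots,x_N$. Let $X \subset P$ be a closed subscheme, syntomic over $V$ of relative dimension $d=N-c$, with ideal $\cI$. Choose forms $f_1,\dots,f_r$ of degree $e \geq 1$ generating $\cI(e)$. They realize the normal bundle $\cN$ of $X_k \subset P_k$ as a subbundle of $\cO(e)^{\oplus r}$.

\item (The roots) Let $q \geq \max(e,2)$ be a power of $p$, and choose $\varpi \in V$ with $\varpi^q=p$. For a form $h$, let $h^\flat$ be obtained by replacing each coefficient by a $q$-th root. Let $\varphi:P \to P$ be the $V$-map $x_i \mapsto x_i^q$. Then $\varphi^*h \equiv (h^\flat)^q$ modulo $p$, and we define forms $\delta_j$ by
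\[ \varphi^* f_j=(f_j^\flat)^q+p\delta_j. \]

\item (The twist) Let $\cJ=(\varpi,f_1^\flat,\dots,f_r^\flat) \subset \cO_P$ and $X'=V(\cJ)$. The $q$-th power map $V/\varpi \to V/p$ is a ring isomorphism. So $h \mapsto h^\flat$ defines an isomorphism of schemes $\iota:X' \to X_{p=0}$, which is not $V$-linear. The map $\varphi|_{X'}$ is $\iota$ followed by the absolute $q$-Frobenius of $X_{p=0}$.
\end{enumerate}
\end{notation}

\begin{construction}[The tube around $X'$]
\label{Tube}
Let $A \to P$ be the total space of $\cO(e)^{\oplus r}$, and let $z_1,\dots,z_r$ be the tautological sections of $\cO(e)$ on $A$. Let $D \subset A$ be the scheme-theoretic closure of the section $z_j=f_j^\flat/\varpi$ over $P_K$. Thus $D$ is $V$-flat, $D_K=P_K$, and $\cJ\cO_D=\varpi\cO_D$.
\end{construction}

\begin{lemma}[The structure of the tube]
\label{TubeLemma}
The scheme $D$ is syntomic over $V$ of relative dimension $N$. Its special fibre is an affine subbundle of $A|_{X'_k}$ with direction $\iota^*\cN$.
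\end{lemma}

\begin{proof}
Since $\cJ\cO_D=\varpi\cO_D$, the special fibre of $D$ lies over $X'_k$. Near a point of $X'$, choose an affine open $\Spec(B) \subset P$ trivializing $\cO(1)$ on which, after renumbering, $\cJ=(\varpi,f_1^\flat,\dots,f_c^\flat)$. Both fibres of
\[ B'=B[z_1,\dots,z_c]/(\varpi z_1-f_1^\flat,\dots,\varpi z_c-f_c^\flat) \]
have dimension $N$. So $B'$ is syntomic over $V$, and in particular it is a subring of $B'[1/p]=B[1/p]$. For $j>c$, write $f_j^\flat=\sum_{i \leq c}a_{ji}f_i^\flat+\varpi b_j$. Then $z_j=\sum_{i \leq c}a_{ji}z_i+b_j$ lies in $B'$. Hence $D$ equals $\Spec(B')$ over $\Spec(B)$, and these affine-linear relations cut out $D_k$ in $A|_{X'_k}$. Their linear parts cut out $\iota^*\cN$.
\end{proof}

\begin{construction}[The cover]
\label{Cover}
Let $W$ be the finite free $V$-module of tuples $g=(g_0,\dots,g_N)$ of sections of $\cO(q)$ on $A$ of the form
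\[ g_i=G_i+\sum_j G_{ij}z_j, \]
where $G_i$ and $G_{ij}$ are forms in $x$ of degrees $q$ and $q-e$. Given $g \in W$, put
\[ u_i=pG_i+\varpi^{q-1}\sum_j G_{ij}f_j^\flat, \qquad \Phi=[x_0^q+u_0:\dots:x_N^q+u_N]. \]
Each $u_i$ is a form on $P$ that vanishes on $P_k$, and $u_i=pg_i$ on $D$. Thus $\Phi$ has no base points, and it is a finite flat endomorphism of $P$ with $\Phi_k=\varphi_k$.

Taylor expansion gives $\Phi^*f_j=\varphi^*f_j+\sum_i h_{ij}u_i$, where $h_{ij}$ is a fixed polynomial in $x^q$ and $u$ that is congruent to $\varphi^*(\partial_i f_j)$ modulo $(u_0,\dots,u_N)$. On $D$, we therefore have
\begin{equation}
\label{Sigma}
\Phi^*f_j=p\,\sigma_j, \qquad \text{where} \quad \sigma_j=z_j^q+\delta_j+\sum_i h_{ij}g_i.
\end{equation}
Let $Y \subset D$ be the zero scheme of $\sigma_1,\dots,\sigma_r$. By \eqref{Sigma}, the composite $Y \to P \xrightarrow{\Phi} P$ gives a map $\pi:Y \to X$. Let $\rho:Y_{\varpi=0} \to X_{p=0}$ be the projection to $X'$ followed by $\iota$.
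\end{construction}

\begin{proposition}[Basic properties of the cover]
\label{Basic}
For every $g \in W$, the following hold.
\begin{enumerate}
\item The projection $Y \to P$ is finite, and $Y_K=\Phi^{-1}(X_K)$.
\item If $t \in D$ and $f_1,\dots,f_c$ generate $\cI$ at $\Phi(t)$, then $\sigma_1,\dots,\sigma_c$ cut out $Y$ near $t$.
\item The scheme $Y$ is syntomic over $V$ of relative dimension $d$. The immersion $Y_k \subset D_k$ is regular, with normal bundle $\pi^*\cN$.
\item On $Y_{p=0}$, the map $\pi$ equals the projection to $P$ followed by $\varphi$. Moreover, $\pi$ is a Frobenius cover, with associated map $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The section $\sigma_j$ is the sum of $z_j^q$ and terms of degree at most $1$ in $z$. As $q \geq 2$, the monomials in $z$ with all exponents less than $q$ locally generate $\cO_Y$ over $\cO_P$. The description of $Y_K$ follows from \eqref{Sigma}.

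(2): Pull back an expression for $f_j$ in terms of $f_1,\dots,f_c$ and divide by $p$, which is a nonzerodivisor on $D$.

(3): Both fibres of $Y$ have dimension at most $d$, as $Y_K$ is finite over $X_K$ and $Y_k$ is finite over $X'_k$. By (2) and the proof of Lemma~\ref{TubeLemma}, $Y$ is locally cut out by $2c$ equations in a smooth $V$-scheme of relative dimension $N+c$. So $Y$ is syntomic of relative dimension $d$, and $Y_k \subset D_k$ is a regular immersion of codimension $c$. Dividing by $p$ gives a surjection from the pullback of $\cI$ along $\Phi:D \to P$ onto the ideal of $Y$. It induces a surjection from $\pi^*\cN^\vee$ onto the conormal bundle of $Y_k \subset D_k$. Both bundles have rank $c$, so this is an isomorphism.

(4): The first claim holds because $u_i=pg_i$ on $D$. It gives $\pi^*h \equiv (h^\flat)^q$ modulo $p$ for every form $h$, whence $\pi^*a=(\rho^*a)^q$ for local functions $a$. The map $\pi$ is finite by (1). Its image is closed and contains the dense subset $X_K$, so it is surjective.
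\end{proof}

\begin{example}[Hypersurfaces]
If $X=V(f)$, then $Y$ is the complete intersection
\[ f^\flat=\varpi z, \qquad z^q+bz+s=0 \]
in $\mathbf{P}(1,\dots,1,e)$, for certain forms $b$ and $s$ in $x$. When $X$ is a plane conic and $q=p=2$, this is the classical degeneration of a plane quartic to a double cover of a conic.
\end{example}

\subsection{Smoothness}
\label{ss:Bertini}

Note that $Y_k$ depends only on the image of $g$ in $W_k=W \otimes_V k$.

\begin{theorem}[The general cover has good reduction]
\label{Smooth}
Assume that $X$ is smooth over $V$. If the image of $g$ lies in a suitable dense open subset of $W_k$, then $Y$ is smooth over $V$ and $\pi$ is flat.
\end{theorem}

\begin{proof}
We may assume $c \geq 1$, since otherwise $Y=P$. By Lemma~\ref{TubeLemma}, $D_k$ is smooth of dimension $N$. On $D_k$, the equations of $Y_k$ are
\[ \sigma_j=z_j^q+\delta_j+\sum_i \varphi^*(\partial_i f_j)\,g_i. \]
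Fix a closed point $t \in D_k$. After renumbering, $x_0(t) \neq 0$ and $f_1,\dots,f_c$ generate $\cI$ at the point $\varphi(t) \in X_k$. Trivialize $\cO(1)$ by $x_0$, and put $\Lambda=\cO_{D_k,t}/\mathfrak{m}_t^2$. We claim that the affine-linear map
\[ W_k \to \Lambda^c, \qquad g \mapsto (\sigma_1,\dots,\sigma_c) \]
is surjective. First, $\Lambda$ is spanned by the images of $x_0^q$, $x_0^{q-1}x_i$ and $x_0^{q-e}z_j$. So $g \mapsto (g_0,\dots,g_N)$ maps $W_k$ onto $\Lambda^{N+1}$. Secondly, the value at $t$ of the matrix $(\varphi^*(\partial_i f_j))_{i,\,j \leq c}$ is the Jacobian matrix of $X_k$ at $\varphi(t)$, which has rank $c$. So this matrix maps $\Lambda^{N+1}$ onto $\Lambda^c$, and the claim follows.

By Proposition~\ref{Basic} (2), $t$ is a singular point of $Y_k$ exactly when $\sigma_1,\dots,\sigma_c$ vanish at $t$ and their differentials there are dependent. This condition has codimension $c+(N-c+1)=N+1$ in $\Lambda^c$, and hence in $W_k$. Thus the closed set of pairs $(t,g) \in D_k \times W_k$ with $Y_k$ singular at $t$ has dimension less than $\dim W_k$. It cannot dominate $W_k$, so $Y_k$ is smooth for general $g$.

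Since $Y$ is proper and syntomic over $V$, it is then smooth over $V$. Each fibre of $\pi$ over $V$ is a finite map between smooth schemes of the same pure dimension, and so is flat. The fibrewise criterion shows that $\pi$ is flat.
\end{proof}

\subsection{Perfectoid towers}
\label{ss:Towers}

\begin{proof}[Proof of Corollary~\ref{IntroTower}]
Apply Theorem~\ref{IntroSmooth} repeatedly. Over an affine open subset of $X$, the tower corresponds to $V$-flat rings $R_0 \to R_1 \to \cdots$, with colimit $R$. A $p$-torsionfree $p$-complete $V$-algebra $S$ is perfectoid once the Frobenius $S/p^{1/p} \to S/p$ is bijective \cite[Lemma 3.10]{BMS}. So we must check this bijectivity for $R$. Let $q$ and $\rho$ be attached to the Frobenius cover $X_{j+1} \to X_j$. Each $a \in R_j$ becomes $(\rho^*a)^q$ in $R_{j+1}/p$, which gives surjectivity. If $a^p \in pR_j$, then $(\rho^*a)^p=0$ in $R_{j+1}/p^{1/q}$. Raising a lift to the power $q/p$ shows that $a \in p^{1/p}R_{j+1}$, which gives injectivity.
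\end{proof}

\section{Bounded vector bundles}
\label{sec:Bounded}

We now introduce a way of measuring a vector bundle against an ample line bundle (Definition~\ref{DefBounded}). It controls the cohomology of symmetric powers (Proposition~\ref{SymVanish}), and it does not grow under extensions or finite pullbacks (Lemma~\ref{Permanence}). Linear bounds of this type for thickenings of lci schemes appear in \cite{BBLSZ}, and resolutions by line bundles are used in a similar way in \cite{Arapura}. Our concern is to keep track of the constant.

In this section, $Z$ is a projective $k$-scheme of pure dimension $d$, and $L$ is an ample line bundle on $Z$.

\begin{definition}[Boundedness]
\label{DefBounded}
Let $C \geq 0$ be a real number.
\begin{enumerate}
\item A line bundle $M$ is \emph{$C$-small} if $|\deg(M|_B)| \leq C\deg(L|_B)$ for every integral curve $B \subset Z$.
\item A vector bundle $E$ is \emph{$C$-presented} if there is an exact sequence $F_d \to \dots \to F_0 \to E \to 0$ in which each $F_i$ is a finite direct sum of $C$-small line bundles.
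\item A vector bundle is \emph{$C$-bounded} (with respect to $L$) if it has a finite filtration by subbundles such that all the graded pieces and their duals are $C$-presented.
\end{enumerate}
\end{definition}

\begin{lemma}[Permanence properties]
\label{Permanence}
\leavevmode
\begin{enumerate}
\item Every vector bundle is $C$-bounded for some $C$.
\item Duals and extensions of $C$-bounded bundles are $C$-bounded.
\item Let $h:Z' \to Z$ be a finite map of projective $k$-schemes of pure dimension $d$, semilinear over an automorphism of $k$, and let $m \geq 1$. If $E$ is $C$-bounded with respect to $L$, then $h^*E$ is $(C/m)$-bounded with respect to $h^*L^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), resolve $E$ and $E^\vee$ by sums of powers of $L$. Part (2) is immediate from the definition. For (3), the projection formula gives the corresponding statement for small line bundles. The sequences in Definition~\ref{DefBounded} (2) stay exact under pullback, because they are locally split.
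\end{proof}

\begin{proposition}[Vanishing for symmetric powers]
\label{SymVanish}
Assume that $Z$ is Cohen--Macaulay and that $E$ is $C$-bounded. There is an integer $t_0$ such that
\[ H^{>0}(Z,\Sym^m(E) \otimes L^t)=0 \quad \text{and} \quad H^{<d}(Z,\Sym^m(E) \otimes L^{-t})=0 \]
for all integers $m \geq 0$ and $t \geq Cm+t_0$.
\end{proposition}

\begin{proof}
Let $\mathcal{G}=\cO_Z \oplus \omega_Z$. Fujita's vanishing theorem (\cite{Fujita}, \cite[Theorem 1.5]{Keeler}) gives $t_0$ such that $H^{>0}(Z,\mathcal{G} \otimes L^{t_0} \otimes M)=0$ for every nef line bundle $M$. Let $t \geq Cm+t_0$. If $M$ is $Cm$-small, then $L^{t-t_0} \otimes M$ is nef, so $\mathcal{G} \otimes L^t \otimes M$ has no higher cohomology. Since $Z$ has cohomological dimension $d$, dimension shifting extends this to $Cm$-presented bundles in place of $M$. By Lemma~\ref{Powers} below, it then holds for $\Sym^m(E)$ and for the divided power $\Gamma^m(E^\vee)=\Sym^m(E)^\vee$. The first case gives the first assertion. The second case gives the second assertion by Serre duality.
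\end{proof}

It remains to supply the lemma on powers.

\begin{lemma}
\label{Powers}
If $E$ is $C$-bounded, then $\Sym^m(E)$ and $\Gamma^m(E)$ have finite filtrations by subbundles with $Cm$-presented graded pieces.
\end{lemma}

\begin{proof}
Let $T^m$ denote either functor. A filtration of $E$ with graded pieces $E_1,\dots,E_s$ induces one of $T^m(E)$ with graded pieces $\bigotimes_i T^{m_i}(E_i)$, where $\sum_i m_i=m$. The tensor product of a $C_1$-presented bundle and a $C_2$-presented bundle is $(C_1+C_2)$-presented, as one sees by tensoring resolutions. So we may assume that $E$ is $C$-presented.

Extend the sequence in Definition~\ref{DefBounded} (2) to a resolution $F_\bullet$ of $E$ by vector bundles, placing the last kernel in degree $d+1$. Let $\widetilde{F}_\bullet$ be the simplicial vector bundle attached to $F_\bullet$ by the Dold--Kan correspondence. Locally on $Z$, the map $F_\bullet \to E$ is a chain homotopy equivalence, so $\widetilde{F}_\bullet \to E$ is a simplicial homotopy equivalence. Any functor preserves such equivalences. Hence the complex attached to $T^m(\widetilde{F}_\bullet)$ resolves $T^m(E)$. For $j \leq d$, the bundle $\widetilde{F}_j$ is a direct sum of copies of $F_0,\dots,F_j$. So $T^m(\widetilde{F}_j)$ is a direct sum of tensor products of $m$ line bundles that are $C$-small, and these products are $Cm$-small.
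\end{proof}

\section{The vanishing theorem}
\label{sec:Vanishing}

In this section, we prove Theorem~\ref{IntroKodaira}. The gain from one cover is estimated in \S\ref{ss:OneStep}. We check in \S\ref{ss:Persist} that the same estimate applies again on the cover, and we iterate in \S\ref{ss:Proof}.

\begin{notation}
\label{SetupVan}
Keep Notation~\ref{Setup}, and let $L$ be an ample line bundle on $X$. Choose $C>0$ such that $\cN$ is $C$-bounded with respect to $L_k$. Choose $\epsilon=p^{-s}$, with $s \geq 0$ an integer, such that $\epsilon C<1$. Call $(i,a)$ a \emph{Kodaira pair} if either $a>0$ and $i>0$, or $a<0$ and $i<d$.
\end{notation}

In the next two propositions, the lower bound on $q$ depends only on $C$, $\epsilon$ and the special fibre $(X_k \subset P_k,f_1,\dots,f_r,L_k)$.

\subsection{A single cover}
\label{ss:OneStep}

\begin{proposition}[Killing cohomology modulo $p^\epsilon$]
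\label{OneStep}
For $q \gg 0$, the map
\[ \pi^*:H^i(X_{p^\epsilon=0},L^a) \to H^i(Y_{p^\epsilon=0},L^a) \]
vanishes for every $g \in W$ and every Kodaira pair $(i,a)$.
\end{proposition}

\begin{proof}
Let $t_0$ be given by Proposition~\ref{SymVanish} for the bundle $\cN^\vee$ on $X_k$. Take $q$ so large that $m=\epsilon q$ is an integer and $q \geq Cm+t_0$. This is possible because $\epsilon C<1$.

Let $T=V(\cJ^m) \subset P$. The ideal $\cJ^m$ contains $\varpi^m$, which is $p^\epsilon$ up to a unit. As $m \leq q$, it also contains $\varphi^*f_j=(f_j^\flat)^q+\varpi^q\delta_j$. So $\varphi$ restricts to a map $\psi:T \to X_{p^\epsilon=0}$. Since $\cJ^m\cO_Y=p^\epsilon\cO_Y$, the projection $Y_{p^\epsilon=0} \to P$ lands in $T$. By Proposition~\ref{Basic} (4), the reduction of $\pi$ therefore factors as
\[ Y_{p^\epsilon=0} \to T \xrightarrow{\psi} X_{p^\epsilon=0}. \]
It suffices to show that $H^i(T,\psi^*L^a)=0$.

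The ideal $\cJ$ is locally generated by a regular sequence $\varpi,f_1^\flat,\dots,f_c^\flat$. So $\cJ^j/\cJ^{j+1}=\Sym^j(\cJ/\cJ^2)$, and there is an exact sequence
\[ 0 \to \cO_{X'} \xrightarrow{\varpi} \cJ/\cJ^2 \to \iota^*(\cI/\cI^2) \to 0 \]
of vector bundles on $X'$. Thus $\cO_T$ has a finite filtration with graded pieces of the form $\iota^*\Sym^j(\cI/\cI^2)$, where $0 \leq j<m$. Also $\psi^*L|_{X'}=\iota^*L^q$ by Notation~\ref{Setup} (3). As $\iota$ is an isomorphism, it is enough to prove that
\[ H^i(X_{p=0},\Sym^j(\cI/\cI^2) \otimes L^{aq})=0 \qquad \text{for } 0 \leq j<m. \]
The corresponding group on $X_k$ vanishes by Proposition~\ref{SymVanish}, because $|a|q \geq Cj+t_0$. Now $R\Gamma(X,\Sym^j(\cI/\cI^2) \otimes L^{aq})$ is a perfect complex over the local ring $V$, and its formation commutes with base change. A minimal complex of free modules representing it is therefore zero in degree $i$. This gives the required vanishing modulo $p$.
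\end{proof}

\subsection{The normal bundle does not grow}
\label{ss:Persist}

Let $v:P \to Q$ be the $e$-th Veronese embedding, with normal bundle $\cN_v$. The total space $A_Q$ of $\cO_Q(1)^{\oplus r}$ is an open subscheme of a projective space $P'$, and $A=A_Q \times_Q P$. Since $Y$ is proper, the composite $Y \subset A \subset A_Q \subset P'$ is a closed immersion.

\begin{proposition}[Persistence of the bound]
\label{Persist}
For $q \gg 0$ and every $g \in W$, the normal bundle of $Y_k \subset P'_k$ is $C$-bounded with respect to $\pi^*L_k$.
\end{proposition}

\begin{proof}
Consider the chain of regular immersions
\[ Y_k \subset D_k \subset A|_{X'_k} \subset A_k \subset A_{Q,k}. \]
The normal bundle of the composite has a filtration whose graded pieces are the restrictions to $Y_k$ of the four successive normal bundles. By Proposition~\ref{Basic} (3) and Lemma~\ref{TubeLemma}, these are
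\[ \pi^*\cN, \qquad \rho^*\big(\cO(e)^{\oplus r}/\cN\big), \qquad \rho^*\cN, \qquad \rho^*\big(\cN_v|_{X_k}\big). \]
Here we use that $\iota$ acts only on coefficients, and that $\cO(e)$ and $\cN_v$ are defined over the prime field.

The first bundle is $C$-bounded with respect to $\pi^*L_k$, by Lemma~\ref{Permanence} (3). The other three are pullbacks under $\rho$ of bundles on $X_k$ that depend on neither $q$ nor $g$. Choose $C'$ such that those three bundles are $C'$-bounded with respect to $L_k$. The map $\rho:Y_k \to X_k$ is finite, and $\pi^*L_k=\rho^*L_k^q$ because $\pi$ is a Frobenius cover. By Lemma~\ref{Permanence} (3), the three pullbacks are $(C'/q)$-bounded with respect to $\pi^*L_k$. For $q \geq C'/C$, we conclude by Lemma~\ref{Permanence} (2).
\end{proof}

\subsection{Iteration}
\label{ss:Proof}

\begin{proof}[Proof of Theorem~\ref{IntroKodaira}]
Embed $X_0=X$ in a projective space, and choose $C$ and $\epsilon$ as in Notation~\ref{SetupVan}. Take $q$ large enough for Propositions~\ref{OneStep} and \ref{Persist}. Let $X_1 \to X_0$ be the cover attached to a general $g$ if $X$ is smooth, and to $g=0$ otherwise. Then $X_1$ is projective and syntomic. In the smooth case, it is smooth over $V$ and flat over $X_0$, by Theorem~\ref{Smooth}. By Proposition~\ref{Persist}, the embedded scheme $X_1 \subset P'$ satisfies the conditions of Notation~\ref{SetupVan} with the same $C$ and $\epsilon$. Repeating, we obtain a tower $\cdots \to X_2 \to X_1 \to X_0$ in which every map kills $H^i((-)_{p^\epsilon=0},L^a)$ for all Kodaira pairs $(i,a)$.

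We claim that a composite of $\ell$ consecutive maps kills $H^i((-)_{p^{\ell\epsilon}=0},L^a)$. By flatness over $V$, each $X_j$ carries an exact sequence
\[ 0 \to L^a/p^{(\ell-1)\epsilon} \xrightarrow{p^\epsilon} L^a/p^{\ell\epsilon} \to L^a/p^\epsilon \to 0. \]
After one pullback, a class modulo $p^{\ell\epsilon}$ has zero reduction modulo $p^\epsilon$, so it comes from a class modulo $p^{(\ell-1)\epsilon}$. By induction, the next $\ell-1$ pullbacks kill that class. This proves the claim, and $Y=X_{n/\epsilon}$ satisfies (1) and (2). So does any later term of the tower.

For (3), note that each $H^j(X,L^a)$ is a finitely presented $V$-module, so its torsion is killed by a power of $p$. For $a \ll 0$, Serre duality and Serre vanishing give $H^{<d}(X_k,L^a)=0$, and then there is no torsion. After enlarging $n$, we may thus assume that $p^n$ kills the torsion for every $a<0$. That torsion is then the image of the Bockstein map $H^{j-1}(X_{p^n=0},L^a) \to H^j(X,L^a)$. As only $j \leq d$ can occur, (3) follows from (2).
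\end{proof}

\begin{remark}[Regular schemes]
Let $\mathcal{X}$ be a regular flat projective $\mathbf{Z}_p$-scheme. It is syntomic, so Theorem~\ref{IntroKodaira} applies to its base change to $\Zbar_p$. The resulting $Y$ descends to a syntomic scheme $\mathcal{Y}$ over the ring of integers of a $p$-adic field. As $\mathcal{Y}$ is Cohen--Macaulay and $\mathcal{X}$ is regular, the finite map $\mathcal{Y} \to \mathcal{X}$ is flat. Thus Kodaira vanishing holds on $\mathcal{X}$ up to finite \emph{flat} covers.
\end{remark}

\section{Extending to number rings}
\label{sec:Global}

We now prove Theorem~\ref{IntroGlobal}. The covers of Construction~\ref{Cover} are parametrized by an affine space, and good reduction is an open condition on it. We shall find a parameter that is good at every prime using the following case of Rumely's local-global principle (\cite{Rumely}, \cite[Th\'eor\`eme 1.7]{MB}).

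\begin{theorem}[Rumely]
\label{Rumely}
An open subscheme of $\mathbf{A}^m_{\Zbar}$ that meets every closed fibre over $\Spec(\Zbar)$ has a $\Zbar$-point.
\end{theorem}

The references work over the ring of integers of a number field. To reduce to that case, pass to a quasi-compact open subset that still surjects onto $\Spec(\Zbar)$, and descend it.

\begin{proof}[Proof of Theorem~\ref{IntroGlobal}]
The data $(X,L)$ descend to the ring of integers of a number field. The groups $H^{<d}(X,L^a)$ with $a<0$ are torsion, by Kodaira vanishing in characteristic $0$, and they vanish for $a \ll 0$. So a single integer kills all of them, and we may assume that it divides $\nu$. The last assertion of the theorem then follows from the others by the Bockstein sequence. Treating the primes dividing $\nu$ one after another, we may assume $\nu=p^n$.

Choose an embedding of $X$ and equations $f_j$ over $\Zbar$. For each maximal ideal $\mathfrak{p}$ containing $p$, the ring $\Zbar_{\mathfrak{p}}$ is a possible choice of $V$. As all the data are defined over a number field, only finitely many special fibres occur, up to isomorphism of the residue fields. So we can choose $C$, $\epsilon$ and $q$ that satisfy Notation~\ref{SetupVan} and Propositions~\ref{OneStep} and \ref{Persist} for all such $\mathfrak{p}$ at once.

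Constructions~\ref{Tube} and \ref{Cover} make sense over $\Zbar$ and commute with localization, except that $\Phi$ may now have base points away from $p$. Let $\mathbf{W}$ be the affine space of all $g$. The equations $\sigma_j$ define a universal family $\mathcal{Y} \subset D \times \mathbf{W}$. It is finite over $P \times \mathbf{W}$, by the proof of Proposition~\ref{Basic} (1). Let $U \subset \mathbf{W}$ be the set of points $w$ such that $\Phi_w$ has no base points and $\Omega^1_{\mathcal{Y}_w}$ is locally generated by $d$ elements. This set is open, because $P \times \mathbf{W}$ and $\mathcal{Y}$ are proper over $\mathbf{W}$.

We check that $U$ meets every closed fibre. In characteristic $p$, this is Theorem~\ref{Smooth}. Over a residue field $\kappa$ of another characteristic, $D_\kappa=P_\kappa$, and $g \mapsto \Phi$ is an affine-linear surjection onto the space of $(N+1)$-tuples of forms of degree $q$. A general tuple has no base points. Moreover, the $1$-jet of a tuple at a given point of $P_\kappa$ is arbitrary. So, among tuples that do not vanish at that point, failure of transversality to $X_\kappa$ there has codimension at least $N+1$. As in the proof of Theorem~\ref{Smooth}, it follows that $\Phi^{-1}(X_\kappa)$ is smooth of dimension $d$ for general $\Phi$.

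Theorem~\ref{Rumely} now gives $g \in U(\Zbar)$. The corresponding $Y$ is flat over $\Zbar$ of pure relative dimension $d$. Above $p$ this is Proposition~\ref{Basic} (3), and away from $p$ it holds because $\Phi$ is finite flat. A flat scheme of finite type over a domain is finitely presented \cite[I, Corollaire 3.4.7]{RG}. So $Y$ is smooth over $\Zbar$ by the definition of $U$, and $\pi:Y \to X$ is a finite flat surjection as before.

By Proposition~\ref{OneStep}, $\pi^*$ kills $H^i(X_{p^\epsilon=0},L^a)$ for all Kodaira pairs, since this can be checked after localizing at each $\mathfrak{p}$. The embedding $Y \subset P'$ is defined over $\Zbar$, and Proposition~\ref{Persist} applies to it at each $\mathfrak{p}$. We may therefore repeat the construction with the same $C$ and $\epsilon$. After $n/\epsilon$ steps, we conclude as in \S\ref{ss:Proof}.
\end{proof}

\section{Two examples}

The first example shows that $a=0$ must be excluded from Theorem~\ref{IntroKodaira}. The second uses Theorem~\ref{IntroSmooth} to reproduce a characteristic $p$ pathology modulo any power of $p$. In both, $V=\Zbar_p$.

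\begin{example}[Smooth covers cannot kill $H^1(\cO)$]
\label{ExTrivial}
Let $X/V$ be a connected smooth projective curve of genus at least $2$ whose special fibre has $p$-rank $0$. For instance, lift the curve $y^p-y=x^m$ with $m$ large and prime to $p$. We claim that there is an $n$ such that $H^1(X_{p^n=0},\cO) \to H^1(Y_{p^n=0},\cO)$ is nonzero for every finite surjection $Y \to X$ with $Y/V$ smooth. We may assume that $Y$ is connected.

We first show that $H^1(X_K,\mathbf{F}_p) \to H^1(Y_K,\mathbf{F}_p)$ is injective. If not, then $Y_K \to X_K$ factors through a connected \'etale $\mathbf{Z}/p$-cover $Z_K \to X_K$. By \cite[Corollary 4.10]{LL}, if a curve with a smooth model maps finitely onto a curve of positive genus, then the latter also has a smooth model, and the map extends to a finite map of smooth models. So $Z_K$ has a smooth model $Z$, and $Z \to X$ is finite of degree $p$. The group $\mathbf{Z}/p$ acts faithfully on $Z_k$, because the automorphism scheme of $Z/V$ is finite and unramified \cite[Theorem 1.11]{DM}. Hence $Z_k \to X_k$ is a Galois cover. It is \'etale, as one sees by comparing the Riemann--Hurwitz formulas on the two fibres. This contradicts the assumption on the $p$-rank.

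It follows that $H^1(X_K,\mathbf{Z}_p) \to H^1(Y_K,\mathbf{Z}_p)$ is split injective. Differentiating homomorphisms $\mathrm{Pic}^0_X[p^\infty] \to \mu_{p^\infty}$ gives the Hodge--Tate map
\[ \alpha_X:H^1(X,\cO_X) \to H^1(X_K,\mathbf{Z}_p) \otimes_{\mathbf{Z}_p} \cO_{\mathbf{C}_p}. \]
It is functorial in $X$, and it is injective by \cite[\S 4, Proposition 11]{Tate}. If pullback to $Y$ on $H^1(\cO)$ is divisible by $p^n$, then $\alpha_X$ is divisible by $p^n$ as well. This bounds $n$ in terms of $X$ alone.
\end{example}

\begin{example}[Akizuki--Nakano vanishing fails modulo $p^n$]
For every $n$, we construct a smooth projective surface $S'/V$ and an ample line bundle $L$ such that $L/p^n$ is a direct summand of $\Omega^1_{S'/V}/p^n$. In particular, $H^0(S'_{p^n=0},\Omega^1 \otimes L^{-1})$ contains a copy of $V/p^n$. So no power of $p$ depending only on the dimension annihilates these groups for all $n$.

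Suppose that $S \to B$ is a smooth map from a smooth projective surface to a smooth projective curve over $V$, with $\omega_{S/B}$ ample. The differential of a Frobenius cover is divisible by $p$. So applying Theorem~\ref{IntroSmooth} $n$ times gives a smooth finite cover $B' \to B$ whose differential is divisible by $p^n$. Put $S'=S \times_B B'$ and $L=\omega_{S'/B'}$, which is ample. Modulo $p^n$, the map $\Omega^1_{S/V}|_{S'} \to \Omega^1_{S'/V}$ kills the pullback of $\Omega^1_{B/V}$. It therefore factors through $L$, and this splits the surjection $\Omega^1_{S'/V} \to L$ modulo $p^n$.

Such an $S \to B$ is provided by the construction of Kodaira and Atiyah \cite{Atiyah}, which we recall. Fix a prime $\ell \neq p$. Let $Z/V$ be a connected smooth projective curve of genus at least $2$ with a free action of $\mathbf{Z}/\ell=\langle\tau\rangle$. Let $u:B \to Z$ be the pullback of multiplication by $\ell$ on the Jacobian $J_Z$. Let $\Delta \subset B \times Z$ be the disjoint union of the graphs of the maps $\tau^i u$. The class of $\Delta$ is divisible by $\ell$ in each summand of
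\[ \mathrm{Pic}(B \times Z)=\mathrm{Pic}(B) \oplus \mathrm{Pic}(Z) \oplus \mathrm{Hom}(J_B,J_Z). \]
Let $S$ be a cyclic cover of degree $\ell$ branched along $\Delta$. It is smooth over $B$, and $\omega_{S/B}$ is numerically the pullback of the effective $\mathbf{Q}$-divisor $\mathrm{pr}_2^*K_Z+(1-1/\ell)\Delta$. On the special fibre, this divisor has degree $\deg(u^*K_Z)/\ell>0$ on each component of $\Delta$. It has positive degree on every other curve as well, because a curve contracted by $\mathrm{pr}_2$ meets $\Delta$. So it is ample by Nakai's criterion.
\end{example}

\begin{thebibliography}{BBLSZ21}

\bibitem[Ara04]{Arapura} D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, Duke Math. J. 121 (2004).

\bibitem[Ati69]{Atiyah} M.~F.~Atiyah, \emph{The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K.~Kodaira), 1969.

\bibitem[AWZ21]{AWZ} P.~Achinger, J.~Witaszek, M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. 23 (2021).

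\bibitem[BBLSZ21]{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, W.~Zhang, \emph{An asymptotic vanishing theorem for the cohomology of thickenings}, Math. Ann. 380 (2021).

\bibitem[BGH$^+$18]{BG} C.~Blakestad, D.~Gvirtz-Chen, B.~Heuer, D.~Shchedrina, K.~Shimizu, P.~Wear, Z.~Yao, \emph{Perfectoid covers of abelian varieties}, arXiv:1804.04455.

\bibitem[Bha20]{Bhatt} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMP$^+$23]{BMPSTWW} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).

\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BS22]{BS} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

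\bibitem[\v{C}S24]{CS} K.~\v{C}esnavi\v{c}ius, P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).

\bibitem[dJ96]{deJong} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[DM69]{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem[EGA IV]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[Fuj83]{Fujita} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, 1983.

\bibitem[Heu21]{Heuer} B.~Heuer, \emph{Line bundles on perfectoid covers: case of good reduction}, arXiv:2105.05230.

\bibitem[Kee03]{Keeler} D.~S.~Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra 259 (2003).

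\bibitem[Kol95]{Kollar} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).

\bibitem[LL99]{LL} Q.~Liu, D.~Lorenzini, \emph{Models of curves and finite covers}, Compositio Math. 118 (1999).

\bibitem[MB89]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Mor75]{Mori} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975).

\bibitem[RG71]{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Rum86]{Rumely} R.~Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. 368 (1986).

\bibitem[Sch12]{Scholze} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups}, in Proc. Conf. Local Fields (Driebergen, 1966), 1967.

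\bibitem[Wea23]{Wear} P.~Wear, \emph{Perfectoid covers of abelian varieties and the weight-monodromy conjecture}, arXiv:2303.05610.

\bibitem[Yam26]{Yamaguchi} T.~Yamaguchi, \emph{Noetherian local rings without perfectoid towers}, arXiv:2610.32577.

\end{thebibliography}

\end{document}
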